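\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}

\title{The deficiency of negative curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Three infinite families of non-special negative curves are known on blowups, at a general point, of toric surfaces defined by triangles. We prove that this list is complete up to finitely many curves. More strongly, outside these families a negative curve of large vanishing order $m$ has deficiency at least $c\sqrt m$, for an absolute constant $c>0$.

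We also construct a new infinite family of special negative curves. Its deficiency grows like $m^{4/5}$, against $m^{2/3}$ for the family of Gonz\'alez-Anaya, Gonz\'alez and Karu. The same construction gives a new special curve on blowups of $\PP(5,b,c)$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field is algebraically closed and has characteristic zero.

A rational triangle $\Delta\subset\RR^2$ determines a toric surface $X_\Delta$ of Picard number one, and every weighted projective plane arises in this way. Let $X=\Bl_eX_\Delta$, where $e=(1,1)$. If $X$ contains a curve of negative self-intersection besides the exceptional one, then the two span its Mori cone. Finding this curve is the first step in deciding whether $X$ is a Mori Dream Space \cite{Cut}.

As in \cite{Geo}, we record such a curve by its equation on the torus. A \emph{negative curve in $\Delta$} is an irreducible Laurent polynomial $\xi(x,y)$, of order $m\ge1$ at $e$, that is supported in a triangle $\Delta$ of area less than $m^2/2$. Its \emph{deficiency} is
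\[
\delta=\binom{m+1}{2}+1-|\Delta\cap\ZZ^2|,
\]
and it is \emph{special} if $\delta>0$. Curves are \emph{isomorphic} if their equations differ by a unit and the action of $\operatorname{GL}_2(\ZZ)$. Unlike \cite{Geo}, we exclude area equal to $m^2/2$. Curves of self-intersection zero can move in pencils, such as $(1-x)^m=\lambda x^a(1-y)^m$, so no finiteness theorem holds for them.

\subsection{The known infinite families}

Gonz\'alez-Anaya, Gonz\'alez and Karu constructed two families of non-special curves, supported in triangles $IT_K(M,N)$ and $RT_K(M,N)$ with $(M+N)^2=KMN+1$ \cite{GGK3}. In \cite{Geo} they added a third non-special family, supported in triangles $\Delta_K$, and a family $\Upsilon_K$ of special curves. We call a negative curve \emph{standard} if it is isomorphic to a member of one of the three non-special families. The binomial $1-y$ is standard. Table~\ref{tab} lists these families together with the new one.

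\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\small
\begin{tabular}{|c|c|c|}
\hline
Family & Order $m$ & Deficiency\\
\hline\hline
$IT_K(M,N)$ & $M+N$ & $0$\\
$RT_K(M,N)$ & $M$ & $0$\\
$\Delta_K$ & $\lceil K^2-\frac72K+2\rceil$ & $0$\\
$\Upsilon_K$ & $(K-1)^2(K-3)$ & $\frac12(K-2)(K-3)$\\
$\Theta_K$ (new) & $K(K-1)^2(K-2)(K-3)-K^2+3K-1$ & $\frac12(K(K-2)^2-2)(K-3)-1$\\
\hline
\end{tabular}
\medskip
\caption{The three standard families and two special families.}
\label{tab}
\end{table}

\subsection{Completeness of the list}

A computer search in \cite{Geo} produced sixteen further non-special curves, of orders up to $99$, and suggested that such curves become rare as $m$ grows. We prove that \emph{there are only finitely many}. This follows from Theorem~\ref{thm-main}: every nonstandard negative curve of sufficiently large order satisfies
\[
\delta\ge c\sqrt m ,
\]
with an absolute constant $c>0$. Thus the unbounded growth of the deficiency, found in \cite{Geo} for $\Upsilon_K$, is forced in every infinite family of nonstandard curves. In particular, neither of the two curves of deficiency one found by Kurano and Matsuoka \cite{KM} extends to such a family with bounded deficiency.

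The closest earlier classification is \cite[Theorem~1.1.B]{GGK3}. It assumes that the curve is non-special and that two vertices of $\Delta$ are $(0,0)$ and $(m,h)$, with $m,h$ coprime. We make no assumption on the triangle. For more general polygons the situation is different: Laface and Ugaglia \cite{LU} found other infinite families of bounded deficiency.

The proof compares area and lattice perimeter along a sequence of curves. A similar comparison locates the accumulation points of symplectic staircases in \cite{CHMP}. Counting lattice points leaves one case open, which we settle by the ramification argument behind the Mason--Stothers theorem \cite{Mas}.

\subsection{New special curves}

The curves $\Upsilon_K$ have $\delta\sim\frac12m^{2/3}$. In Theorem~\ref{thm-special} we construct curves $\Theta_K$ with $\delta\sim\frac12m^{4/5}$, each of them negative on infinitely many blowups of weighted projective planes. The idea of taking a residual component in a pencil comes from the construction of $\Upsilon_K$.

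Starting instead from the curve of order $18$ in \cite{KM}, we get a special curve of order $79$ on the blowup of $\PP(5,349,517)$. It lies in one of the gaps that \cite{Geo} leaves among the planes $\PP(5,b,c)$.

\subsection{Open problems}

Our proof uses compactness and does not list the finitely many exceptions. The optimal exponent in the lower bound for $\delta$ lies between $1/2$ and $2/3$, and we do not determine it. Triangles without any negative curve were found in \cite{Non}. We do not decide whether the blowup of $\PP(9,10,13)$ is such an example.

\section{Newton polygons of negative curves}

We write $\vol(R)$ for twice the area of a convex polygon $R$, and $\vol(R,R')$ for the mixed volume, normalized by $\vol(R,R)=\vol(R)$. The support function of $R$ is $h_R(n)=\max_R\langle n,\cdot\rangle$. For a lattice polygon $R$, let $p(R)$ be its lattice perimeter and $I(R)$ its number of interior lattice points. Pick's theorem reads $\vol(R)=|R\cap\ZZ^2|+I(R)-2$. Hence
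\begin{equation}\label{eq-pick}
|R'\cap\ZZ^2|-|R\cap\ZZ^2|\le\vol(R')-\vol(R)
\end{equation}
for every convex polygon $R'\supseteq R$. Triangles are \emph{parallel} if they differ by a translation and a positive scaling.

\subsection{Intersections}

Let $\xi$ be an irreducible Laurent polynomial of order $m\ge2$ at $e$, with Newton polygon $P$. Let $C$ be the smooth projective model of $\{\xi=0\}$. The maximal ideal of $e$ defines a divisor $\mathfrak e$ of degree $m$ on $C$.

Call $q\in C$ a \emph{boundary point} if it does not map to the torus. Then $n_q=-(\ord_qx,\ord_qy)$ is an outer normal of an edge of $P$. The vectors $n_q$ that belong to an edge of lattice length $\ell$ add up to $\ell$ times its primitive outer normal. So there are at most $\ell$ of them, and $\vol(P,R)=\sum_qh_R(n_q)$ for every $R$.

Suppose that $f$ is supported in $R$, has order at least $m'$ at $e$, and is not divisible by $\xi$. Then
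\begin{equation}\label{eq-div}
D_R(f)=\operatorname{div}(f|_C)+\sum_qh_R(n_q)\,q-m'\mathfrak e
\end{equation}
is an effective $\RR$-divisor of degree $\vol(P,R)-mm'$. A boundary point $q$ does not occur in it if $f$ has exactly one term on the face of $R$ with normal $n_q$.

\begin{lemma}\label{lem-int}
With this notation the following hold.
\begin{enumerate}
\item $\vol(P,R)\ge mm'$. In particular, $P$ has width at least $m$ with respect to every nonzero integral linear form.
\item If $\vol(P,R)\le mm'$, and $g$ satisfies the same conditions as $f$, then $\xi$ divides $f-\lambda g$ for a constant $\lambda\ne0$.
\item If $\xi$ and $\eta$ are negative curves in parallel triangles, then they differ by a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality in (1) says that $\deg D_R(f)\ge0$, and the claim about widths is the case where $f$ is a binomial. In (2) both $D_R(f)$ and $D_R(g)$ vanish, so $f/g$ is constant on $C$. In (3), the mixed volume of the two triangles is the geometric mean of their volumes. This is less than the product of the two orders, so $\xi$ divides $\eta$ by (1).
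\end{proof}

\subsection{Lattice points}

Adjunction on the blown-up toric surface of $P$ bounds the genus of $C$ (see \cite{Kur,LU}):
\begin{equation}\label{eq-genus}
0\le g(C)\le I(P)-\binom m2 .
\end{equation}
The next lemma extends the count in \cite[Section~1]{LU} to positive deficiency.

\begin{lemma}\label{lem-count}
Let $\xi$ be a negative curve in $\Delta$ of order $m\ge2$. Let $Q$ be the convex hull of $\Delta\cap\ZZ^2$, and put $\nu=m^2-\vol(Q)$. Then
\[
p(Q)=m+\nu-2\delta,\qquad 1\le\nu\le\delta+1 .
\]
\end{lemma}

\begin{proof}
The equality is Pick's theorem, which also gives $I(Q)=\binom m2+\delta+1-\nu$. Now use $I(Q)\ge I(P)$ and \eqref{eq-genus}.
\end{proof}

\subsection{The standard curves}

We recall what we need from \cite[Theorem~1.1.A]{GGK3} and \cite[Section~4]{Geo}. Fix $K\ge4$, and let $[u,v]$ denote the triangle spanned at one vertex by $u(-1,0)$ and $v(1,K)$, up to translation. Put $(M_0,N_0)=(1,0)$ and $(M_{i+1},N_{i+1})=((K-2)M_i-N_i,M_i)$. For $(M,N)=(M_i,N_i)$, the triangles
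\[
IT_K(M,N)=[M,N],\qquad RT_K(M,N)=\Big[M-\frac{M+N}K,\ \frac{M+N}K\Big]
\]
support negative curves of orders $M+N$ and $M$. The triangle $\Delta_K$ of the third family has a horizontal base, left slope $(2K-3)/(2K-5)$ and right slope $K-\frac12$.

We also use the polynomials
\[
B_n=\frac{y(1-x)^{n+1}-x(1-y)^{n+1}}{y-x},\qquad n\ge2,
\]
which define the curves studied in \cite{GGK1}. The polynomial $B_n$ has order $n$, and its Newton polygon has vertices $(0,0),(n,1),(1,n)$. It is isomorphic to the curve in $IT_{n+1}(n-1,1)$, hence standard. The formula gives
\begin{equation}\label{eq-rec}
B_{n+1}=(1-x)B_n+x(1-y)^{n+1}.
\end{equation}

The next statement is visible in the map of \cite{Geo}. We include a proof.

\begin{lemma}\label{lem-line}
If a corner of $\Delta$ is spanned by $(-1,0)$ and $(1,K)$, for an integer $K\ge4$, then every negative curve in $\Delta$ is standard.
\end{lemma}

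\begin{proof}
List the triangles $IT_K(M_0,N_0)$, $RT_K(M_0,N_0)$, $IT_K(M_1,N_1),\dots$, and divide each by the order of its curve. We obtain triangles $[u_i,v_i]$ with
\[
u_i+v_i=1,\qquad v_0=0,\qquad Ku_iv_{i+1}=1 .
\]
Thus $v_i$ increases to the smaller root $v_\infty$ of $Kv(1-v)=1$.

Suppose that $\Delta=m[u,v]$ supports a nonstandard negative curve of order $m$. Then $Kuv<1$, and Lemma~\ref{lem-int}(1) gives $u+v\ge1$ and $K\max(uv_i,u_iv)\ge1$ for all $i$. If $v\ge v_i$, then $Kuv_i<1$, so $Ku_iv\ge1$ and $v\ge v_{i+1}$. Hence $v\ge v_\infty$.

The lattice automorphism $(x,y)\mapsto(-x,y-Kx)$ exchanges the two sides of the corner, so also $u\ge v_\infty$. Together with $u+v\ge1$, this gives $uv\ge v_\infty(1-v_\infty)=1/K$, a contradiction.
\end{proof}

\section{Negative curves of small deficiency}

\begin{theorem}\label{thm-main}
\leavevmode
\begin{enumerate}
\item There are constants $c>0$ and $m_0$ such that every nonstandard negative curve of order $m\ge m_0$ has deficiency $\delta\ge c\sqrt m$.
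\item Let $\Omega$ be a compact subset of $\{(s,t)\in\RR^2:1\le s<t\}$. For triangles with a horizontal base and slopes $(s,t)\in\Omega$, the bound improves to $\delta\ge cm$, with $c$ and $m_0$ depending on $\Omega$.
\end{enumerate}
\end{theorem}

Each order $m$ has finitely many isomorphism classes of negative curves \cite[Section~3]{Kur}. The theorem therefore implies the following.

\begin{corollary}
For each $\delta_0$, only finitely many nonstandard negative curves, up to isomorphism, have deficiency at most $\delta_0$. In particular, all but finitely many non-special negative curves belong to the families $IT_K(M,N)$, $RT_K(M,N)$ and $\Delta_K$.
\end{corollary}

The proof takes up this section. We study a sequence of negative curves with $m\to\infty$, omit the index of the sequence, and pass to subsequences freely. We first show that small deficiency forces $\Delta/m$ to approach a unimodular triangle. We then treat two cases, according to the speed of this approach.

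\subsection{The limit triangle}

Our first lemma replaces $\Delta$ by a triangle whose sides contain the long edges of $Q$.

\begin{lemma}\label{lem-move}
Consider a sequence of lattice polygons $Q$ and triangles $\Delta\supseteq Q$ with $\vol(Q)=m^2-\nu$ and $\vol(\Delta)<m^2$. Assume that $\Delta/m$ converges to a nondegenerate triangle. Let $\sigma$ be an edge of $Q$ of Euclidean length at least $\epsilon m$, for a fixed $\epsilon>0$, whose lattice length $\ell$ satisfies $\nu=o(\ell)$.

Then, for large $m$, one side of $\Delta$ can be replaced by the line through $\sigma$ so that the new triangle $\Delta'$ contains $Q$ and satisfies $\vol(\Delta')\le\vol(\Delta)$. The limit is unchanged, and $\sigma$ covers a proportion $1-o(1)$ of the new side.
\end{lemma}

\begin{proof}
The line $L$ through $\sigma$ cuts off from $\Delta$ a convex region, possibly a segment, that lies outside the interior of $Q$. This region has volume less than $\nu$ and contains $\sigma$, so it lies within distance $O(\nu/m)$ of $L$. It contains a segment of length at least $\epsilon m/3$ on some side of $\Delta$. That whole side is therefore within distance $O(\nu/m)$ of $L$.

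Replace this side by $L$. The vertices move by $O(\nu/m)$, so $\vol(\Delta')-\vol(Q)=O(\nu)$. By \eqref{eq-pick}, the new side has $O(\nu)$ lattice points outside $\sigma$. Thus $\sigma$ covers a proportion $1-o(1)$ of it.

In particular, the midpoint of the new side lies in $\Delta$. It is classical that among the chords through a given point inside an angle, the one bisected by that point cuts off the least area. Hence $\vol(\Delta')\le\vol(\Delta)$.
\end{proof}

We say that we \emph{move a side onto} $\sigma$. This can be done for several edges in turn, keeping $Q$ fixed. Different edges use different sides, because by convexity two edges of $Q$ cannot both run along almost all of one side.

\begin{proposition}\label{prop-limit}
Consider a sequence of nonstandard negative curves with $m\to\infty$ and $\delta=o(m)$, such that $\Delta/m$ converges to a triangle $\Delta_0$. Then $\Delta_0$ is a translate of a unimodular lattice triangle.

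Moreover, on a subsequence we can change coordinates and replace the triangles $\Delta$, without increasing $\delta$, so that the following holds. The two sides from one vertex of $\Delta$ are given by vectors
\begin{equation}\label{eq-shape}
(b+j_2,\ j_1),\qquad(j_2,\ b+j_1),\qquad j_1,j_2>0,
\end{equation}
the third side contains a lattice point, and $b/m\to1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-count}, $\nu=o(m)$ and $p(Q)/m\to1$. So $\vol(\Delta_0)=1$. By Lemma~\ref{lem-int}(1), all lattice widths of $\Delta_0$ are at least $1$.

For a primitive vector $v$, let $\ell(v)$ be the lattice length of the counterclockwise edge of $Q$ in direction $v$. We may assume that $\ell(v)/m$ converges for every $v$. Since $\sum\ell(v)\|v\|=O(m)$, the long vectors $v$ contribute little to $p(Q)$, and
\[
\sum_v\lim\frac{\ell(v)}m=1 .
\]
Move a side onto each edge for which the limit is positive. The corresponding sides of $\Delta_0$ have lattice lengths adding up to $1$. There are one, two or three of them.

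If there are three, the new triangles are all parallel. This contradicts Lemma~\ref{lem-int}(3), because $m\to\infty$.

Suppose there are two, of lattice lengths $u\ge\frac12$ and $1-u>0$. Choose coordinates in which their primitive directions from the common vertex are $(1,0)$ and $(r,K)$, with $0\le r<K$. Then $Ku(1-u)=1$, so $K\ge4$. The width of $\Delta_0$ with respect to $x$ is $\max(u,(1-u)r)\ge1$. Hence
\[
r\ge\frac1{1-u}=K-\frac1u\ge K-2 .
\]
If $r=K-2$, then $u=\frac12$ and $(r,K)=(2,4)$, which is not primitive. So $r=K-1$. The map $(x,y)\mapsto(y-x,y)$ takes this corner to the one in Lemma~\ref{lem-line}, a contradiction.

Thus there is just one side. Make it the horizontal base, of length $b$, so that $b/m\to1$. The height $h$ satisfies $h\ge m$ and $bh<m^2$, so $b<m$ and $h/m\to1$. After a shear, which is constant on a subsequence, the top vertex lies at horizontal distance $w\in[0,h)$ to the right of the left end of the base. The width $\max(b,w)$ is at least $m$, so $b<m\le w<h$. Therefore $\Delta_0$ is a translate of the triangle with vertices $(0,0),(1,0),(1,1)$. Finally, the map $(x,y)\mapsto(-x,x-y)$ gives \eqref{eq-shape}, with $j_1=h-w$ and $j_2=w-b$.
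\end{proof}

For a negative curve in a triangle of the form \eqref{eq-shape}, we continue to call the third side the \emph{base}. It has direction $(1,-1)$. We call the side with vector $(b+j_2,j_1)$ the \emph{lower side}. Put
\[
h=b+j_1+j_2,\qquad j=m-b .
\]
The widths of $\Delta$ with respect to $x$ and $y$ are $b+j_2$ and $b+j_1$. Both are at least $m$, and $\vol(\Delta)=bh<m^2$. Hence
\begin{equation}\label{eq-j}
j_1,j_2\ge j>0,\qquad (j_1-j)+(j_2-j)<\frac{j^2}b .
\end{equation}

\subsection{The case of large $j$}

\begin{lemma}\label{lem-large}
No sequence in the form given by Proposition~\ref{prop-limit} satisfies both $2j^2>b$ and $\delta=o(j)$.
\end{lemma}

\begin{proof}
Suppose that one does, and let $Q$ and $\nu$ be as in Lemma~\ref{lem-count}. Then $j\to\infty$, $j=o(m)$, $\nu=o(j)$ and $j_1\sim j_2\sim j$.

The edge of $Q$ on the base has lattice length at most $b$. A second edge parallel to the base, of lattice length $\ell$, would cut off a triangle of volume at least $\ell^2$ from $\Delta$, so $\ell\le\sqrt\nu$. The other edges form two chains, one facing each of the remaining sides. Since $p(Q)\ge m-2\delta$,
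\begin{equation}\label{eq-chains}
\text{the two chains have total lattice length at least }(1-o(1))j .
\end{equation}

Consider the chain facing the lower side. Write its edges as $\ell(k-d,d)$, where $k\ge1$ and $\gcd(k,d)=1$. Put $\theta=j_1/h$, which tends to $0$. The form $y-\theta(x+y)$ is constant on the lower side and changes by $\ell(d-\theta k)$ along an edge. Project the edge to the lower side, parallel to the base. This sweeps out a trapezoid of volume at least $\ell^2k|d-\theta k|$. These trapezoids overlap neither each other nor $Q$, so
\begin{equation}\label{eq-area}
\sum\ell^2k\,|d-\theta k|\le\nu .
\end{equation}

By \eqref{eq-area}, the edges with $k|d-\theta k|\ge\frac14$ have total lattice length at most $4\nu=o(j)$. An edge with $d=0$ has $\ell^2\le\nu/\theta=o(m)$, so $\ell=o(j)$ because $2j^2>b$.

Discard all of these edges. Those that remain have $d\ge1$ and $|d-\theta k|<1/(4k)$. It follows that $\theta k>\frac34$, that $d=(1+o(1))\theta k$ uniformly, and that $|k-d/\theta|<\frac13$. So there is at most one such edge for each $d$. Let $\ell_d$ be its lattice length, or $0$ if there is none. From $\sum\ell k\le h$ we get
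\begin{equation}\label{eq-sum}
\sum_{d\ge1}d\,\ell_d\le(1+o(1))j .
\end{equation}

For $d=1,2$ we may assume that $\ell_d/j$ converges. If the limit is positive, the edge has Euclidean length comparable to $m$, and we can move the lower side onto it. For $d=1$ this creates a corner spanned by $(-1,1)$ and $(1-k,-1)$, with $k\to\infty$. The map $(x,y)\mapsto(-y,-x-y)$ takes these vectors to $(-1,0)$ and $(1,k)$, contradicting Lemma~\ref{lem-line}. Hence $\ell_1=o(j)$.

By \eqref{eq-sum}, the chain now has lattice length at most $(\frac12+o(1))j$. If also $\ell_2=o(j)$, its lattice length is at most $(\frac13+o(1))j$. The same is true for the other chain. So \eqref{eq-chains} forces $\lim\ell_2/j>0$ for both chains.

Move sides onto these two edges. The new triangle is again of the form \eqref{eq-shape}, with side directions $(a,2)$ and $(2,a')$ for large odd integers $a,a'$. By symmetry assume $a\le a'$. Applying \eqref{eq-j} to the new triangle gives
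\[
\frac{a'-a}2=\frac h{j_2}-\frac h{j_1}=\frac{h(j_1-j_2)}{j_1j_2}<\frac hb=1+o(1).
\]
Thus $a'=a+2$ or $a'=a$.

If $a'=a+2$, write $a=2K-5$. The map $(x,y)\mapsto(-x,-x-y)$ makes the triangle parallel to $\Delta_K$.

If $a'=a=2n+1$, take the parallel triangle with a vertex at the origin and base on $x+y=n+1$. It supports $B_n$ and has volume
\[
(n+1)^2\,\frac{2n-1}{2n+3}=n^2-\frac1{2n+3}.
\]
In both cases Lemma~\ref{lem-int}(3) shows that our curve is standard, a contradiction.
\end{proof}

\subsection{The case of small $j$}

Here no limit is needed.

\begin{lemma}\label{lem-small}
Let $\xi$ be a negative curve of order $m\ge100$ in a triangle of the form \eqref{eq-shape} whose base contains a lattice point. If $2j^2\le b$, then $\xi$ is standard.
\end{lemma}

\begin{proof}
Suppose not. Let $P$ be the Newton polygon of $\xi$, and put $\nu_P=m^2-\vol(P)$.

\smallskip
\emph{Step 1: the shape of $\Delta$.}
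By \eqref{eq-j}, the widths of $\Delta$ with respect to $x$ and $y$ are less than $m+\frac12$. So $P$ has both widths equal to $m$. Translate it into $[0,m]^2$. Then
\[
\Delta=\{x+y\le m+J,\quad x\le\alpha y+\beta,\quad y\le\alpha'x+\beta'\},
\]
where $J$ is an integer and $\alpha,\alpha'>1$. As $P$ meets both axes, $\beta,\beta'\ge0$. In particular, $(0,0)\in\Delta$.

The lines $x=m$ and $y=m$ meet $\Delta$. Since $j_1,j_2<m$, they leave it through the base, so $(m,J),(J,m)\in\Delta$. Put
\[
\gamma=\alpha J+\beta-m\ge0,\qquad\gamma'=\alpha'J+\beta'-m\ge0 .
\]
The rightmost vertex $V$ of $\Delta$ has $x$-coordinate $m+\gamma/(\alpha+1)$. Therefore $\gamma/(\alpha+1)<\frac12$, and likewise $\gamma'/(\alpha'+1)<\frac12$. This gives $j\le J<j+1$. It also gives $\gamma<\alpha$, so $(m,J)$ is the only lattice point of $\Delta$ with $x=m$. Hence $P$ contains $(m,J)$, and similarly $(J,m)$. These are the ends of an edge of $P$, of lattice length $m-J$.

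Set $\Gamma=\gamma+\gamma'$ and $\Sigma=\beta+\beta'+\Gamma$. The triangle with vertices $(0,0),(m,J),(J,m)$ has volume $m^2-J^2$. Adjacent to it in $\Delta$ is the quadrilateral with vertices $(0,0),(\beta,0),V,(m,J)$. Its volume is $J(\beta+\gamma)-\gamma^2/(\alpha+1)$. There is a similar quadrilateral on the other side. Since $\vol(\Delta)<m^2$,
\begin{equation}\label{eq-Sigma}
J(\Sigma-J)<\frac\Gamma2<J .
\end{equation}
Here the second inequality follows from the first, because $\Gamma\le\Sigma<J+\Gamma/2$.

The triangle with vertices $(m,J)$, $V$ and $(\alpha(J-1)+\beta,J-1)$ does not meet the interior of $P$, since $P$ has no vertex with $J-1<y<J$. Its volume is $\gamma-\gamma^2/(\alpha+1)\ge\gamma/2$. Adding the similar triangle at $(J,m)$, we get
\begin{equation}\label{eq-lower}
\nu_P>\frac\Gamma2 .
\end{equation}

\smallskip
\emph{Step 2: comparison with $B_n$ and $B_{n+1}$.}
Write $m=nJ+r$ with $0\le r<J$. Note that $n\ge2$. Put
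\[
\phi_i=\max_P(x-iy),\qquad\phi_i'=\max_P(y-ix).
\]
Apply Lemma~\ref{lem-int}(1) to $B_n$ and $B_{n+1}$. It shows that
\begin{equation}\label{eq-B}
c_n:=\phi_n+\phi_n'-J-r\ge0,\qquad c_{n+1}:=\phi_{n+1}+\phi_{n+1}'-r\ge0 .
\end{equation}
We claim that
\begin{equation}\label{eq-abc}
\nu_P\le\phi_{n+1}+\phi_n'-r .
\end{equation}

Write \eqref{eq-rec} as $f_0=f_1+f_2$. The three terms have order $n+1$ at $e$. They are supported in the quadrilateral $R$ with vertices $(0,0),(1,0),(n+1,1),(1,n+1)$. The divisors $D_R(f_i)$ of \eqref{eq-div} all have degree
\[
d=\vol(P,R)-m(n+1)=\phi_n+\phi'_{n+1}-r .
\]
They have no common point. Indeed, on each proper face of $R$ either $f_0$ or $f_2$ has exactly one term, which excludes the boundary points. Over the torus, the zero divisor of $1-y$ on $C$ is exactly $\mathfrak e$, because $P$ has width $m$. So $D_R(f_2)$ has no point there.

If $d>0$, the three divisors are therefore three fibres of the map $f_0/f_2\colon C\to\PP^1$, which has degree $d$. The Hurwitz formula gives $d\le2g(C)-2+z$, where $z$ is the number of distinct points in these fibres.

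We bound $z$. Let $p'=p(P)-(m-J)$, so that $p'\ge2$. At most $p'$ boundary points belong to edges of $P$ other than the base edge. Each $f_i$ has a term on the line $x+y=n+2$. Hence, at all other points of $C$, the divisor $D_R(f_i)$ is unchanged if $R$ is replaced by the Newton polygon of $f_i$. The divisors so obtained have degrees $c_{n+1}$, $c_n$ and $0$, since both widths of $P$ equal $m$. Thus
\[
d\le2g(C)-2+p'+c_n+c_{n+1}.
\]
This also holds if $d=0$, as $p'\ge2$. By \eqref{eq-genus} and Pick's theorem, $2g(C)-2+p'\le J-\nu_P$. Substituting the values of $d$, $c_n$ and $c_{n+1}$ proves \eqref{eq-abc}. It holds equally with $x$ and $y$ exchanged.

\smallskip
\emph{Step 3: the contradiction.}
A lattice point of $P$ has either $0\le y\le J-1$ and $x\le\alpha y+\beta$, or $y\ge J$ and $x\le m$. Hence
\begin{equation}\label{eq-phi}
\phi_i\le\max\Big\{\beta,\ \ m-iJ,\ \ \frac\beta J+\Big(1-\frac1J\Big)(m-iJ+\gamma)\Big\},
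\end{equation}
and similarly for $\phi_i'$. In particular,
\begin{equation}\label{eq-phin}
\phi_n\le\Big(1-\frac1J\Big)\gamma+\max(\beta,r),\qquad
\phi'_n\le\Big(1-\frac1J\Big)\gamma'+\max(\beta',r).
\end{equation}
If $\beta+\beta'\ge r$, these bounds and \eqref{eq-Sigma} give $\phi_n+\phi_n'\le\Sigma-\Gamma/J+r<J+r$, contrary to \eqref{eq-B}. So $\beta+\beta'<r$.

Since $c_{n+1}\ge0$, we may now assume by symmetry that $\phi_{n+1}>\beta$. For $i=n+1$, the maximum in \eqref{eq-phi} must then be the third term. This forces $J\ge2$ and
\[
\gamma\ge J-r+\phi_{n+1}+\frac{\phi_{n+1}-\beta}{J-1},
\qquad\text{so}\qquad
\beta+\gamma\ge J-r+\phi_{n+1}+\frac{\phi_{n+1}}J .
\]
On the other side, \eqref{eq-phi} gives $\phi'_{n+1}\le\max(\beta',\gamma'-1)$. Hence
\[
\beta'+\gamma'\ge\phi'_{n+1}+\min(\gamma',1).
\]
Add the last two inequalities, and use $c_{n+1}\ge0$ and \eqref{eq-Sigma}:
\[
\phi_{n+1}+J\min(\gamma',1)\le J(\Sigma-J)<\frac\Gamma2<J .
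\]
It follows that $\gamma'<1$ and $\phi_{n+1}+\gamma'<\Gamma/2$. But $\beta'<r$, so \eqref{eq-abc} and \eqref{eq-phin} give $\nu_P\le\phi_{n+1}+\gamma'$. This contradicts \eqref{eq-lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If (1) fails, there is a sequence of nonstandard negative curves with $m\to\infty$ and $\delta=o(\sqrt m)$. The triangles $\Delta/m$ have bounded area and all lattice widths at least $1$. By Mahler's compactness theorem, a subsequence converges to a nondegenerate triangle after affine lattice automorphisms. Put it in the form given by Proposition~\ref{prop-limit}. Lemma~\ref{lem-small} shows that $2j^2>b$ for large $m$. Then $\delta=o(j)$, which contradicts Lemma~\ref{lem-large}.

If (2) fails, there is such a sequence with $\delta=o(m)$ and slopes in $\Omega$. After translations, a subsequence of $\Delta/m$ converges to a triangle with a horizontal base and slopes $(s,t)\in\Omega$. By Proposition~\ref{prop-limit} this triangle is unimodular, so $1/t$ is an integer. That is impossible for $t>1$.
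\end{proof}

\section{A new family of special negative curves}

Let $K\ge4$, and put
\[
N=K-2,\quad M=N^2-1,\quad\mu=M+N,\quad L=KN^2-2,\quad S=NL-1,\quad n=N\mu-1 .
\]
We will use the identities
\begin{equation}\label{eq-id}
\begin{gathered}
KNM=\mu^2-1=S-M,\qquad L+1=(N+1)\mu,\\
n=(N+1)M,\qquad S=(N+1)n .
\end{gathered}
\end{equation}

\begin{theorem}\label{thm-special}
For each $K\ge4$ there is a negative curve $\Theta_K$ with
\[
m=KNn-\mu=L\mu-N-1,\qquad\delta=\frac{L(N-1)}2-1,
\]
in a triangle with a horizontal base and slopes $s=KN/\mu$ and $t=KS/(S+N)$. In particular, $\delta\sim\frac12m^{4/5}$ as $K\to\infty$. Each $\Theta_K$ defines a negative curve of this deficiency on the blowups of infinitely many planes $\PP(KN,b,c)$.
\end{theorem}

For $K=4,5,6$ the pairs $(m,\delta)$ are $(67,6)$, $(469,42)$ and $(1781,140)$.

The construction uses three irreducible polynomials from \cite[Section~5]{Geo}.
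\begin{itemize}
\item The polynomial $A$ of $IT_K(M,N)$ has order $\mu$. Its Newton polygon $P_A$ has vertices $(0,0),(M,0),(\mu,KN)$.
\item The polynomial $B$ of $IT_{K-1}(N-1,1)$ has order $N$. Its Newton polygon has vertices $(0,0),(N-1,0),(N,N+1)$.
\item The polynomial $\Upsilon_K$ has order $n$. It is supported in the triangle with vertices $(-\frac{K-1}{KN},0)$, $(MN-1,0)$, $(n,L+1)$, and the last two are in its support.
\end{itemize}
Set $F=x^{K-1}\Upsilon_K^{KN}$ and $G=B^{Kn}$. Both have order $KNn$.

\begin{lemma}\label{lem-theta}
For some $\lambda\ne0$, the quotient $\Theta_K=(F-\lambda G)/A$ is a Laurent polynomial. It is irreducible, and its Newton polygon has the consecutive edge vectors
\begin{equation}\label{eq-edges}
(LM-N,\,0),\qquad(S+N,\,KS),\qquad(1,K),\qquad-L(\mu,KN).
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $F$ is supported in the triangle with vertices
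\[
O=(0,0),\qquad V_1=((L+1)M-N,\,0),\qquad V_3=(L+1)(\mu,KN).
\]
Its support contains $V_1$ and $V_3$, but not $O$. The Newton polygon of $G$ has vertices $O$, $(KM^2,0)$ and $V_2=(KNn,KS)$. The second of these lies strictly between $O$ and $V_1$, and
\[
V_2-V_1=(S+N,KS),\qquad V_3-V_2=(N+1)(1,K).
\]
So $F$ and $G$ are both supported in $(L+1)P_A$. By \eqref{eq-id},
\[
\vol(P_A,(L+1)P_A)=(L+1)KNM=\mu\cdot KNn .
\]
Lemma~\ref{lem-int}(2), applied to the curve $A$, now provides $\lambda$.

The points $O,V_1,V_2,V_3$ are the vertices of a convex quadrilateral containing both supports. Each of them occurs in exactly one of $F$ and $G$. This quadrilateral is therefore the Newton polygon of $F-\lambda G$. Subtracting the edges $(M,0)$, $N(1,K)$, $-(\mu,KN)$ of $P_A$ gives \eqref{eq-edges}.

The vector $(\mu,KN)$ is primitive by \eqref{eq-id}. So is $(S+N,KS)$, because $S\equiv-1\pmod N$ and $S+N\equiv1\pmod K$. Suppose that the polygon \eqref{eq-edges} is a Minkowski sum of two lattice polygons, neither of them a point. Each summand must receive one of the two primitive upward edges. One summand is then a triangle with an edge $(1,K)$, a horizontal edge, and an edge $-\frac1N(\mu,KN)$. The last vector is not integral. Hence $\Theta_K$ is irreducible.
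\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-special}]
The order of $\Theta_K$ is at least $m=KNn-\mu$. Its Newton polygon $P$ is obtained from $LP_A$ by removing a triangle of base $N$ and height $KS$. Using \eqref{eq-id} and $KNS=L(L+2)-KN$, we find
\[
\vol(P)=L^2(\mu^2-1)-KNS=(L\mu-N-1)^2-1=m^2-1 .
\]
In particular $I(P)<\binom{m+1}2$, so the order is exactly $m$ by \eqref{eq-genus}.

Let $\Delta$ be the triangle bounded by the lines of the three edges of $P$ other than $(1,K)$. It has the stated slopes. Write $v_1=(S+N,KS)$, $v_2=(1,K)$ and $v_3=(\mu,KN)$. The triangle added to $P$ has volume
\[
\frac{\det(v_1,v_2)\det(v_3,v_2)}{\det(v_3,v_1)}
=\frac{KN\cdot KM}{K(MS-N^2)}=\frac{S-M}{MS-N^2}<1 .
\]
So $\Theta_K$ is a negative curve in $\Delta$. By \eqref{eq-pick}, $\Delta$ and $P$ have the same lattice points. Since $p(P)=LM-N+L+2$, Lemma~\ref{lem-count} gives
\[
2\delta=m+1-p(P)=L(N-1)-2 .
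\]

The same conclusions hold for any triangle that contains $P$ and is close enough to $\Delta$. Keep the base line and the left side, and replace $t$ by a nearby reduced fraction $b/q$ with $b$ prime to $KN$. The toric surface is then $\PP(KN,b,b\mu-KNq)$ by \cite[Lemma~3.1]{Geo}.
\end{proof}

The same method applies to the second special curve of Kurano and Matsuoka.

\begin{proposition}
There is a negative curve of order $79$ and deficiency $3$ whose Newton polygon has vertices $(0,0),(43,0),(84,135),(87,145)$. It is negative on the blowup of $\PP(5,349,517)$.
\end{proposition}

\begin{proof}
Let $B$ be the curve of order $2$ with Newton polygon $(0,0),(1,0),(2,3)$.

By \cite[Table~2]{Geo}, there is a negative curve $A$ of order $11$ in the triangle $(0,0),(6,0),(12,20)$. This triangle has exactly $\binom{11}2$ interior lattice points. By \eqref{eq-genus}, all of them are interior to the Newton polygon $P_A$. The points $(1,1)$, $(6,1)$ and $(11,17)$ then force the three vertices to lie in $P_A$.

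Let $U$ be the negative curve of order $18$ and degree $1617$ on $\PP(5,33,49)$ \cite{KM}. It is supported in the triangle $(\frac15,0),(10,0),(20,33)$. The mixed volumes of this triangle with the polygons of $B$ and $A$ are $2\cdot18$ and $11\cdot18$. The first would drop if $(10,0)$ were missing from the support of $U$, and the second if $(20,33)$ were missing. By Lemma~\ref{lem-int}(1), both points occur.

The polynomials $x^{-1}U^5$ and $B^{45}$ have order $90$ and are supported in $\frac{33}4P_A$. Since $\vol(P_A,\frac{33}4P_A)=11\cdot90$, Lemma~\ref{lem-int}(2) gives
\[
x^{-1}U^5-\lambda B^{45}=A\,\Theta,\qquad\lambda\ne0 .
\]
As in Lemma~\ref{lem-theta}, the left side has Newton polygon $(0,0),(49,0),(90,135),(99,165)$. So $\Theta$ has the stated polygon, of volume $79^2-1$ and lattice perimeter $74$. Its order is at least $79$.

The only nontrivial decomposition of this polygon into lattice summands is into the triangles $(0,0),(3,0),(6,10)$ and $(0,0),(40,0),(81,135)$. Each has a primitive edge, so the corresponding factors would be irreducible. The triangles have $13$ and $2667$ interior lattice points. By \eqref{eq-genus}, the factors would have orders at most $5$ and $73$. As $5+73<79$, the polynomial $\Theta$ is irreducible. Its order is exactly $79$, again by \eqref{eq-genus}.

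The triangle with base $[0,43]$ and slopes $5/3$ and $349/106$ contains the polygon. It defines $\PP(5,349,517)$ and has volume $43^2\cdot1745/517<79^2$. By \eqref{eq-pick} and Lemma~\ref{lem-count}, the deficiency is $(79+1-74)/2=3$.
\end{proof}

\end{document}
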